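\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm, a4wide}

\newtheorem*{btheorem}{Main Theorem}
\newtheorem{bcorollary}{Corollary}
\renewcommand{\thebcorollary}{\Alph{bcorollary}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\hat d}
\newcommand{\hX}{\hat X}
\newcommand{\hA}{\hat A}
\newcommand{\CX}{\mathcal{C}X}
\newcommand{\dC}{d_{\mathcal C}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\Pc}{\mathrm{Pc}}

\title{Every building has a curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To any building of finite rank, locally finite or not, we attach two canonical hyperbolic graphs. We determine exactly which groups of automorphisms act acylindrically on the first, and show that every group with uniformly finite chamber stabilisers acts acylindrically on the second. It follows that every group acting geometrically on a building has a largest acylindrical action, which extends a theorem of Cashen--Chu--Tao on Coxeter groups. It also follows that the orthogonal form of a real Kac--Moody group of indefinite type acts acylindrically and non-elementarily on the contact graph of its building.
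\end{abstract}

\section{Introduction}

An isometric action of a group $G$ is \textbf{acylindrical} if for every $\eps$ there are $R$ and $N$ such that, whenever $x$ and $y$ are at distance at least $R$, at most $N$ elements of $G$ move both $x$ and $y$ by at most $\eps$. The model example is the action of a mapping class group on the curve graph \cite{MM,Bow08}.

Caprace and Hume \cite{CH} proved that many groups acting on irreducible non-spherical non-affine buildings are acylindrically hyperbolic. Their main examples are the orthogonal forms of Kac--Moody groups. They exhibit one contracting WPD element, and the acylindrical action is then manufactured from that element. It is not canonical, and it gives no control on the other elements or subgroups.

One would like the building to carry its own analogue of the curve graph. The best possible outcome is a \textbf{largest acylindrical action} in the sense of \cite{ABO}. This is a cobounded acylindrical action on a hyperbolic space that admits a coarsely equivariant, coarsely Lipschitz map to every hyperbolic space on which the group acts acylindrically. Such actions exist for hierarchically hyperbolic groups \cite{ABD}, and Cashen, Chu and Tao \cite{CCT} recently constructed them for all Coxeter groups, that is, for thin buildings. For a general CAT(0) space, the curtain model of Petyt, Spriano and Zalloum \cite{PSZ} is hyperbolic, but proper actions are only known to be non-uniformly acylindrical on it. Uniformity is a real issue: Shepherd \cite{Sh} has a cocompactly cubulated group whose action on the contact graph is not acylindrical.

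We treat all buildings, with no assumption on type or thickness. Let $X$ be a building of type $(W,S)$ with $S$ finite. Automorphisms are always type-preserving. A subset $J\subseteq S$ is \textbf{wide} if $W_J$ has two infinite irreducible components, or an irreducible affine component of rank at least $3$. Residues of such type, and conjugates of such $W_J$, are also called wide. We define two graphs whose vertices are the chambers of $X$.
\begin{itemize}
\item In the \textbf{coned-off graph} $\hX$, two chambers are joined if they lie in a common panel or in a common wide residue.
\item The \textbf{contact graph} $\CX$ is obtained from $\hX$ by also joining any two chambers which are adjacent to the same wall of some apartment.
\end{itemize}

\begin{btheorem}
The graphs $\hX$ and $\CX$ are hyperbolic, with constants depending only on $(W,S)$. Let $G$ be a group acting on $X$ by automorphisms.
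\begin{enumerate}
\item[(i)] The action on $\hX$ is acylindrical if and only if there are $R$ and $N$ such that $|G_\sigma\cap G_\tau|\leq N$ for all spherical residues $\sigma,\tau$ at distance at least $R$ in $\hX$.
\item[(ii)] If the chamber stabilisers in $G$ have uniformly bounded order, then the action on $\CX$ is acylindrical.
\end{enumerate}
\end{btheorem}

For trees, (i) is the familiar description of acylindricity by stabilisers of long segments. It applies in particular to uniform lattices.

\begin{bcorollary}\label{cor:largest}
Let $G$ act properly and cocompactly on a locally finite building $X$. Then $\hX$ affords the largest acylindrical action of $G$. The loxodromic elements are exactly the rank~$1$ isometries of the CAT(0) realisation of $X$.
\end{bcorollary}

In (ii) the stabilisers of panels may be uncountable. This is the case for the groups that motivated \cite{CH}.

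\begin{bcorollary}\label{cor:K}
Let $K$ be the orthogonal form of a split real Kac--Moody group of irreducible indefinite type, and let $X$ be its building. The action of $K$ on $\CX$ is vertex-transitive, acylindrical and non-elementary. Hence every subgroup of $K$ with unbounded orbits in $\CX$ is virtually cyclic or acylindrically hyperbolic.
\end{bcorollary}

We do not claim that this action of $K$ is largest.

\subsection{Intermediate results}

Hyperbolicity passes from an apartment to the building by a retraction argument, much as the CAT(0) inequality does \cite{Dav}. Acylindricity also starts from the thin case, which is not new.

\begin{theorem}[Cashen--Chu--Tao]\label{thm:thin}
Let $A$ be the Coxeter complex of $(W,S)$. Then $\hA$ is hyperbolic and $W$ acts acylindrically on it.
\end{theorem}

The acylindricity proof in \cite{CCT} is modelled on \cite[Theorem~14.3]{BHS}. We include a short direct proof, since we need its lemmas later. As in work on cube complexes \cite{Hag,Gen}, grids of walls are the obstruction to hyperbolicity.

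The main difficulty in the thick case is that an automorphism which almost fixes two distant chambers need not preserve any apartment. It may even send a chamber between them to any of infinitely many nearby chambers. We show that certain spherical residues are nevertheless met by \emph{all} the relevant intervals (Proposition~\ref{prop:pin}). This gives the following statement about the building alone.

\begin{theorem}\label{thm:cosets}
For every $\eps$ there are $R$ and $N$, depending only on $\eps$ and $(W,S)$, with the following property. Let $x,y$ be chambers at distance $\ell\geq R$ in $\hX$. Then there are spherical residues $\sigma,\tau$ at distance at least $\ell-R$ in $\hX$ such that the automorphisms moving both $x$ and $y$ by at most $\eps$ in $\hX$ send $(\sigma,\tau)$ to at most $N$ different pairs.
\end{theorem}

\subsection*{Plan of the paper}
Section~\ref{sec:walls} collects the facts on walls that we need. Section~\ref{sec:hyp} proves that $\hX$ is hyperbolic, and Section~\ref{sec:thin} completes the proof of Theorem~\ref{thm:thin}. Theorem~\ref{thm:cosets} and part (i) of the Main Theorem are proved in Section~\ref{sec:pin}, and part (ii) in Section~\ref{sec:contact}. The corollaries are deduced in Section~\ref{sec:app}.

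\section{Walls and wide residues}\label{sec:walls}

We refer to \cite{AB,Dav} for generalities on buildings. A \textbf{constant} is a number depending only on $(W,S)$, and \textbf{bounded} means bounded by a constant unless we say otherwise. All distance parameters are integers.

We write $\delta$ for the Weyl distance, $d$ for the gallery distance, and $\hd$, $\dC$ for the distances in $\hX$, $\CX$. Thus $\dC\leq\hd\leq d$. The \textbf{interval} $I(x,y)$ is the union of the minimal galleries from $x$ to $y$. It lies in every apartment containing $x$ and $y$. The retraction onto an apartment $A$ centred at $c\in A$ is denoted by $\rho_{A,c}$.

\subsection{Walls in an apartment}

Fix an apartment $A$ and identify its automorphism group with $W$. A chamber $c\in A$ lies in $I(x,y)$ if and only if no wall separates $c$ from both $x$ and $y$.

For a wall $H$, we write $r_H$ for its reflection and $d(c,H)$ for the distance from $c$ to the set of chambers adjacent to $H$. Distinct walls either \textbf{cross}, meaning that all four quadrants contain chambers, or are disjoint. A \textbf{chain} is a sequence of walls bounding strictly nested half-spaces.

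A \textbf{wall of} a residue $R\subseteq A$ is a wall whose reflection stabilises $R$. Every other wall has all of $R$ on one side. No wall of $R$ separates a chamber $c$ from $\proj_R c$.

We use the following known results, in which $\Pc$ denotes parabolic closure.
\begin{enumerate}
\item[(W1)] There is a constant $\kappa$ bounding the size of any family of pairwise crossing walls \cite{NR}. By Dilworth's theorem, a set of walls separating two given chambers is therefore a union of at most $\kappa$ chains.
\item[(W2)] For each $m$ there is $q(m)$ such that, if $d(c,H)>q(m)$, then more than $m$ walls separate $c$ from $H$. See \cite{BH} for $m=0$ and \cite{Fu} in general.
\item[(W3)] If $B$ is a parabolic subgroup with no finite irreducible component, then its centraliser $Z(B)$ and its normaliser $B\times Z(B)$ are parabolic (Deodhar, see \cite[Lemma~2.1]{CM}).
\item[(W4)] (The Grid Lemma of Caprace--Przytycki \cite[Lemma~2.8]{CM}.) There is a constant $N_0$ with the following property. Let $H_0,\dots,H_k$ and $H'_0,\dots,H'_l$ be chains with $k,l>2N_0$, such that every $H_i$ crosses every $H'_j$. Then
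\[
\Pc(r_{H_i} : N_0\leq i\leq k-N_0)\quad\text{and}\quad \Pc(r_{H'_j} : 0\leq j\leq l)
\]
are infinite and irreducible. Either they commute, or they coincide and are affine of rank at least $3$.
\end{enumerate}

\begin{lemma}\label{lem:grid}
There is a constant $D$ with the following property. Let $c,u,v\in A$. Let $U$ be a set of walls separating $c$ from $u$, and $V$ a set of walls separating $c$ from $v$. Assume that $|U|,|V|\geq D$, that every wall in $U$ crosses every wall in $V$, and that every wall separating $c$ from a member of $U$ belongs to $U$.

Then there is a wide residue $R\subseteq A$ with $d(c,R)\leq D$ such that all but at most $D$ elements of $U\cup V$ are walls of $R$.
\end{lemma}

\begin{proof}
Put $n=\kappa(2N_0+1)$ and $D=2n+1$. Call a chain long if it has at least $2N_0+2$ walls. Its \emph{middle} is what remains after deleting $N_0$ walls at each end.

Partition $U$ into at most $\kappa$ chains and let $U_0$ be the union of the long ones. Then $U_0\neq\varnothing$ and $|U\setminus U_0|\leq n$. Let $B_1,B_2,\dots$ be the parabolic closures of the reflections in these long chains. They are infinite and irreducible by (W4). Hence $B=\Pc(\bigcup_j B_j)$ has no finite component, and $P=B\times Z(B)$ is parabolic.

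Consider any long chain whose walls cross all walls of $U_0$, and let $C$ be the parabolic closure of the reflections in its middle. By (W4), each $B_j$ either commutes with $C$, or equals $C$ and is affine of rank at least $3$. Recall that $Z(C)$ is parabolic. If all $B_j$ commute with $C$, then $B\leq Z(C)$, so $C\leq Z(B)$. Otherwise $C\leq B\leq C\times Z(C)$, so $C$ is an affine component of $B$. In both cases $C\leq P$ and $P$ is wide.

By (W1) the set $V$ contains such a chain, so $P$ is wide. Let $R$ be a residue with stabiliser $P$. Applying the previous paragraph to each long chain in a partition of $V$, we see that all but $n$ elements of $V$ are walls of $R$. The same holds for $U$.

Finally let $H\notin U$ separate $c$ from $R$. Each wall in $U_0$ is a wall of $R$ and is not separated from $c$ by $H$, so it crosses $H$. If there were more than $n$ such walls $H$, they would contain a long chain. Its middle would consist of walls of $R$, which is absurd. At most $n$ elements of $U$ separate $c$ from $R$, so $d(c,R)\leq 2n$.
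\end{proof}

\begin{lemma}\label{lem:straighten}
Let $c,x,y\in A$.
\begin{enumerate}
\item[(i)] If at most $m$ walls separate $c$ from both $x$ and $y$, then $d(c,I(x,y))$ is bounded in terms of $m$.
\item[(ii)] If $x$ and $y$ are adjacent to a wall $H$ and $c\in I(x,y)$, then $d(c,H)\leq q(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number of walls in question is $\frac12(d(x,c)+d(c,y)-d(x,y))$. Let $H$ be one of them. Any wall separating $c$ from $H$ is another, so $d(c,H)\leq q(m)$. The chamber $r_Hc$ lies within $2q(m)+1$ of $c$, and is strictly closer than $c$ to both $x$ and $y$. Now use induction on $m$.

(ii) A wall separating $c$ from $H$ would separate $c$ from both $x$ and $y$.
\end{proof}

\subsection{Straight geodesics}

The retraction $\rho_{A,c}$ maps each residue into a residue of the same type, so it does not increase $\hd$. Hence $\hA$ embeds isometrically in $\hX$, and $\hd(x,y)$ depends only on $\delta(x,y)$. In particular $\rho_{A,c}$ preserves $\hd(c,\cdot)$.

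\begin{lemma}\label{lem:gate}
For distinct chambers $x,z$ there is a panel or wide residue $R$ containing $x$ such that $\hd(\proj_R z,z)=\hd(x,z)-1$.
\end{lemma}

\begin{proof}
We have $\hd(x',z)\leq k$ if and only if $\delta(x',z)$ is a product of at most $k$ elements, each lying in $S$ or in some wide $W_J$. By the deletion condition, $\delta(x',z)$ then has a reduced word of this form. So the property passes to all elements below $\delta(x',z)$ in the Bruhat order. It follows that $\hd(x'',z)\leq\hd(x',z)$ for all $x''\in I(x',z)$.

Now let $x'$ be the second vertex of a geodesic from $x$ to $z$. Let $R$ be a panel or wide residue containing $x$ and $x'$, and take $x''=\proj_R z$.
\end{proof}

By iteration, any two chambers are joined by a geodesic of $\hX$ whose vertices lie, in order, on a minimal gallery. We call such a geodesic \textbf{straight}.

\section{Hyperbolicity}\label{sec:hyp}

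\begin{lemma}\label{lem:triangle}
Let $x,y,z\in A$ and $c\in I(x,z)$. If at least $D$ walls separate $c$ from both $y$ and $z$, then $\hd(c,I(x,y))$ is bounded.
\end{lemma}

\begin{proof}
Let $U$ be the set of walls separating $c$ from both $x$ and $y$, and $V$ the set of those separating $c$ from both $y$ and $z$. If $|U|<D$ we apply Lemma~\ref{lem:straighten}(i), so assume $|U|\geq D$.

No wall separates $c$ from both $x$ and $z$. Hence for $H\in U$ and $H'\in V$, the chambers $c,x,y,z$ lie in four different quadrants, and $H$ crosses $H'$. Let $R$ be the residue given by Lemma~\ref{lem:grid} and put $c'=\proj_R y$. Then $\hd(c,c')\leq D+1$.

A wall separating $c'$ from both $x$ and $y$ is not a wall of $R$. It either separates $c$ from $R$ or belongs to $U$. So there are at most $2D$ such walls, and Lemma~\ref{lem:straighten}(i) applies to $c'$.
\end{proof}

\begin{proposition}\label{prop:hyp}
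There is a constant $h$ such that geodesic triangles in $\hX$ are $h$-thin, and every minimal gallery is within Hausdorff distance $h$ in $\hX$ of every geodesic with the same endpoints.
\end{proposition}

\begin{proof}
We first treat $\hA$. Intervals span connected subgraphs, and $I(x,y)$ has diameter at most $1$ when $\hd(x,y)\leq1$, because residues are convex. By Lemmas~\ref{lem:straighten}(i) and~\ref{lem:triangle}, the interval $I(x,z)$ lies in a bounded neighbourhood of $I(x,y)\cup I(y,z)$. These are the hypotheses of Bowditch's criterion \cite[Proposition~3.1]{Bow14}. Its conclusion is that $\hA$ is hyperbolic and that intervals are at bounded Hausdorff distance from geodesics. The same then holds for minimal galleries, as they are connected.

By thinness of triangles there is a constant $C$ such that, for every vertex $c$ of a geodesic $[x,z]$ in $\hA$ and every $y\in A$,
\begin{equation}\label{eq:V}
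\hd(y,c)\leq\max\{\hd(y,x)-\hd(x,c),\ \hd(y,z)-\hd(z,c)\}+C.
\end{equation}
This remains true for every chamber $y$ of $X$. Indeed, replacing $y$ by $\rho_{A,c}(y)$ preserves the left side and does not increase the right side.

Now let $x,y,y',z$ be arbitrary chambers and choose $A$ containing $x$ and $z$. Pick $c\in[x,z]$ at which the two terms of the maximum in \eqref{eq:V} differ by at most $1$. Then $\hd(y,c)$ exceeds neither term by more than $C+1$. Apply \eqref{eq:V} to $y'$ and use $\hd(y,y')\leq\hd(y,c)+\hd(c,y')$. We get
\[
\hd(y,y')+\hd(x,z)\leq\max\{\hd(y,z)+\hd(y',x),\ \hd(y,x)+\hd(y',z)\}+2C+1.
\]
This is Gromov's four-point condition, so $\hX$ is hyperbolic. The statement on galleries follows, since apartments embed isometrically.
\end{proof}

The next lemma turns closeness in $\hA$ into closeness for the gallery distance. We say that a wall \textbf{passes within $r$ of $x$} if it is adjacent to a chamber $x'$ with $\hd(x,x')\leq r$.

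\begin{lemma}\label{lem:stable}
There is a constant $\lambda$ with the following property. Let $x,y\in A$, and let $c\in I(x,y)$ satisfy $\hd(c,x),\hd(c,y)\geq r+\lambda$.
\begin{enumerate}
\item[(i)] If $x',y'\in A$ and $\hd(x,x'),\hd(y,y')\leq r$, then $d(c,I(x',y'))\leq\lambda$.
\item[(ii)] If a wall $H$ passes within $r$ of both $x$ and $y$, then $d(c,H)\leq\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The interval $I(x,x')$ lies within $\hd$-distance $r+h$ of $x$. For large $\lambda$, Lemma~\ref{lem:triangle} therefore shows that fewer than $D$ walls separate $c$ from both $x'$ and $y$. By Lemma~\ref{lem:straighten}(i), $c$ is at bounded gallery distance from some $c_1\in I(x',y)$. Repeating the argument for $c_1$ at the other end gives (i). Part (ii) follows from Lemma~\ref{lem:straighten}(ii), after enlarging $\lambda$.
\end{proof}

Let $L$ be the number of walls $H$ with $d(c,H)\leq\lambda$, which does not depend on $c$. Taking $c$ on a straight geodesic, we obtain:
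\begin{equation}\label{eq:few}
\text{if $\hd(x,y)\geq2(r+\lambda)$, then at most $L$ walls pass within $r$ of both $x$ and $y$.}
\end{equation}

\section{Acylindricity for the Weyl group}\label{sec:thin}

In this section all chambers lie in $A$. A \textbf{$y$-move} replaces a chamber $c$ either by an adjacent chamber, or by $\proj_R y$ for some wide residue $R$ containing $c$. From any chamber there are at most $|S|+2^{|S|}$ such moves.

\begin{lemma}\label{lem:merge}
For every $k$ there is $M$ such that, if $z\in I(x,y)$ and $\hd(x,z)\leq k$, then some chamber can be reached from each of $x$ and $z$ by at most $M$ $y$-moves.
\end{lemma}

\begin{proof}
We use induction on $k$, and may assume $x\neq z$. Let $R$ be given by Lemma~\ref{lem:gate} and put $q=\proj_R z$. Then $z\in I(q,y)$ and $\hd(q,z)<k$. If $q$ can be reached from $x$ in at most $D$ moves, the induction hypothesis applies. In particular we may assume that $R$ is wide.

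The chamber $p=\proj_R y$ is reached from $x$ in one move. Let $U$ be the set of walls separating $q$ from $p$, and $V$ the set of those separating $q$ from $z$. If $|U|<D$, then $q$ is reached from $x$ in at most $D$ moves. If $|V|<D$, then $p$ is reached from $z$, through $q$, in at most $D$ moves. So assume $|U|,|V|\geq D$.

The elements of $U$ are walls of $R$, and those of $V$ are not. All of them separate $q$ from $y$. Hence, for $H\in U$ and $H'\in V$, the chambers $q,p,z,y$ lie in four different quadrants. Lemma~\ref{lem:grid}, applied at $q$, gives a wide residue $R'$ with $d(p,R')\leq2D$ and $d(z,R')\leq 2D$. Then $\proj_{R'}y$ is reached from each of $p$ and $z$ in at most $2D+1$ moves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Hyperbolicity was proved in Proposition~\ref{prop:hyp}. Fix $\eps$ and let $\hd(x,y)$ be large. Choose $z$ on a straight geodesic from $x$ to $y$ with $\hd(x,z)=\eps+\lambda$. Let $w\in W$ move both $x$ and $y$ by at most $\eps$.

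By Lemma~\ref{lem:stable}(i) there is $z'\in I(wx,wy)$ with $d(z,z')\leq\lambda$. By Lemma~\ref{lem:merge}, some chamber $e$ is reached from each of $wx$ and $z'$ by at most $M$ $wy$-moves, where $M$ depends only on $\eps$. Thus $w^{-1}e$ is reached from $x$ by at most $M$ $y$-moves.

Let $R$ be a wide residue used on the way from $z'$ to $e$. The walls separating $\proj_R y$ from $\proj_R wy$ are walls of $R$ which separate $y$ from $wy$. They pass within $\eps+2\lambda+M+1$ of $x$ and within $\eps+h$ of $y$. By \eqref{eq:few} there are at most $L$ of them. Hence $e$ is reached from $z$ by at most $\lambda+M(L+1)$ $y$-moves.

So $e$ and $w^{-1}e$ lie in two sets which are independent of $w$ and whose sizes are bounded in terms of $\eps$. These two chambers determine $w$.
\end{proof}

\section{Acylindricity for groups acting on buildings}\label{sec:pin}

Let $\gamma(0),\dots,\gamma(\ell)$ be a straight geodesic in an apartment $A$. A wall $H$ of $A$ \textbf{follows} $\gamma$ on $[i,j]$ if $d(\gamma(n),H)\leq\lambda$ for all $n\in[i,j]$. At most $L$ walls do so. By Lemma~\ref{lem:stable}(ii),
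\begin{equation}\label{eq:follow}
\begin{gathered}
\text{a wall passing within $r$ of $\gamma(i)$ and of $\gamma(j)$}\\
\text{follows $\gamma$ on $[i+r+\lambda,\ j-r-\lambda]$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:pin}
For every $\eps$ there is $T$ with the following property. Let $\gamma$ be a straight geodesic of length $\ell$ from $x$ to $y$ in $A$, and let $[m,m+T]\subseteq[0,\ell]$. Then there is a spherical residue $\sigma$ of $X$ such that:
\begin{enumerate}
\item[(i)] $\sigma$ meets $A$, and lies at bounded $\hd$-distance from $\gamma(n)$ for some $n\in[m,m+T]$;
\item[(ii)] $\sigma$ meets $I(x',y')$ for all chambers $x',y'$ of $X$ with $\hd(x,x'),\hd(y,y')\leq\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T_0$ be large in terms of $\eps$, and put $T=3\cdot10^LT_0$. Start with the middle third of $[m,m+T]$. Whenever possible, pass to a subinterval of at least one tenth the length on which strictly more walls follow $\gamma$. This happens at most $L$ times. We end with an interval $[i,j]$ of length at least $T_0$, at distance at least $T_0$ from $0$ and $\ell$. The set $E$ of walls following $\gamma$ on $[i,j]$ then satisfies:
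\begin{equation}\label{eq:window}
\text{a wall following $\gamma$ on a subinterval of $[i,j]$ of length $\geq\tfrac{j-i}{10}$ belongs to $E$.}
\end{equation}

\emph{Step 1: the group $P=\langle r_H : H\in E\rangle$ is finite.} For $H,H'\in E$, the wall $r_HH'$ passes within $3\lambda+1$ of $\gamma(i)$ and $\gamma(j)$. It belongs to $E$ by \eqref{eq:follow} and \eqref{eq:window}. So $P$ permutes its finitely many generators by conjugation, and its centre has finite index. By Schur's theorem its commutator subgroup is finite. Since $P$ is generated by finitely many involutions, it is finite.

Finite subgroups of $W$ have bounded order, and each generator of $P$ moves $\gamma(i)$ and $\gamma(j)$ a bounded gallery distance. Taking circumcentres of orbits in the CAT(0) realisation of $A$, we find $P$-fixed points $p_-$ and $p_+$ at bounded distance from $\gamma(i)$ and $\gamma(j)$. Let $c_\pm\in A$ be chambers containing $p_\pm$.

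\emph{Step 2: the choice of $\sigma$.} Let $p$ lie on the CAT(0) segment $[p_-,p_+]$, and let $c\in A$ contain $p$. A wall separating $c$ from both $c_-$ and $c_+$ must contain one of $p,p_-,p_+$. The number of such walls is bounded. By Lemma~\ref{lem:straighten}(i) and Proposition~\ref{prop:hyp}, $c$ is at bounded $\hd$-distance from $\gamma([i,j])$. Letting $p$ move from $p_-$ to $p_+$, we can arrange that $c$ is at bounded $\hd$-distance from $\gamma(n)$, where $n=\lfloor(i+j)/2\rfloor$.

A wall either contains $[p_-,p_+]$ or meets it in at most one point \cite[Lemma~3.4]{NV}. After moving $p$ slightly, we may thus assume that every wall through $p$ contains the whole segment. Let $\sigma$ be the spherical residue formed by the chambers of $X$ containing $p$. It satisfies (i). The stabiliser $Q\leq W$ of $\sigma\cap A$ is generated by the reflections in the walls through $p$, so it fixes $p_-$ and $p_+$.

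\emph{Step 3: let $\bar x,\bar y\in A$ lie within $\hd$-distance $\eps$ of $x,y$ respectively, and let $t\in Q$. Then no wall separates $\sigma\cap A$ from both $\bar x$ and $t\bar y$.}

The element $t$ moves $c$ and $c_+$ a bounded distance. So the broken geodesic in $\hA$ through
\[
\bar x,\quad c_-,\quad c,\quad c_+,\quad t\bar y
\]
has Gromov products at its three corners bounded in terms of $\eps$. Its segments have length at least $T_0/3$. Hence it is a quasi-geodesic, with parameters depending only on $\eps$.

Suppose that $H$ separates $\sigma\cap A$ from both $\bar x$ and $t\bar y$. Then $p\notin H$, so one of $p_\pm$ lies strictly on the same side of $H$ as $p$. Suppose it is $p_+$. Then $H$ is adjacent to a chamber of $I(\bar x,c)$ and to a chamber of $I(c_+,t\bar y)$. A geodesic between these two chambers passes near $c$ and $c_+$. By Lemma~\ref{lem:straighten}(ii) and Proposition~\ref{prop:hyp}, $H$ therefore passes within $r$ of $\gamma(n)$ and $\gamma(j)$, where $r$ depends only on $\eps$. If instead it is $p_-$, we use $I(\bar x,c_-)$ and $I(c,t\bar y)$, and find that $H$ passes within $r$ of $\gamma(i)$ and $\gamma(n)$.

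In both cases $H\in E$, by \eqref{eq:follow} and \eqref{eq:window}. Then $H$ contains $p_-$ and $p_+$, and hence $p$. This is a contradiction.

\emph{Step 4: proof of (ii).} Put $a=\proj_\sigma x'$ and $b=\proj_\sigma y'$, and set
\[
u=\delta(x',a),\qquad v=\delta(a,b),\qquad w=\delta(b,y').
\]
Let $\bar x,\bar y$ be the images of $x',y'$ under $\rho_{A,c}$. They lie within $\hd$-distance $\eps$ of $x,y$. Let $\bar a,\bar b$ be their projections to $\sigma\cap A$.

If $J$ is the type of $\sigma$, then $u$ is the shortest element of $\delta(x',c)W_J=\delta(\bar x,c)W_J$. So $\delta(\bar x,\bar a)=u$, and similarly $\delta(\bar b,\bar y)=w$. Choose $t\in Q$ with $\delta(\bar a,t\bar b)=v$. Then $\delta(\bar a,t\bar y)=vw$.

No wall of $\sigma\cap A$ separates $\bar a$ from $\bar x$. Together with Step 3, this shows that $\bar a\in I(\bar x,t\bar y)$. Thus the length of $uvw$ is the sum of the lengths of $u$ and $vw$. In $X$ we have $\delta(x',a)=u$ and $\delta(a,y')=vw$. Concatenating minimal galleries from $x'$ to $a$ and from $a$ to $y'$ therefore gives a gallery of reduced type, which is minimal. Hence $a\in I(x',y')$.
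\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cosets}]
Let $\gamma$ be a straight geodesic from $x$ to $y$ in an apartment $A$. Let $\sigma$ and $\tau$ be given by Proposition~\ref{prop:pin} for the intervals $[0,T]$ and $[\ell-T,\ell]$. Their $\hd$-distances from $x$ and from $y$ respectively are bounded in terms of $\eps$.

Let $g$ move both $x$ and $y$ by at most $\eps$. Then $\sigma$ and $\tau$ meet $I(g^{-1}x,g^{-1}y)$, so $g\sigma$ and $g\tau$ meet $I(x,y)\subseteq A$. The set of Weyl distances between two residues is a double coset. It is preserved by $g$, and is unchanged on intersecting both residues with an apartment that meets them. Hence some $w\in W$ maps $(\sigma\cap A,\tau\cap A)$ to $(g\sigma\cap A,g\tau\cap A)$.

This element $w$ moves $x$ and $y$ by an amount bounded in terms of $\eps$. For large $\ell$, Theorem~\ref{thm:thin} bounds the number of possible $w$. Finally, $w$ determines $(g\sigma,g\tau)$.
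\end{proof}

\begin{proof}[Proof of the Main Theorem, part (i)]
The condition is necessary because spherical residues have bounded diameter. Conversely, by Theorem~\ref{thm:cosets}, the elements of $G$ moving two distant chambers by at most $\eps$ lie in at most $N$ left cosets of $G_\sigma\cap G_\tau$, with $\sigma$ and $\tau$ far apart.
\end{proof}

\section{The contact graph}\label{sec:contact}

\begin{proposition}\label{prop:contact}
The graph $\CX$ is hyperbolic. Every geodesic of $\hX$ is at bounded Hausdorff distance in $\CX$ from a geodesic of $\CX$ with the same endpoints.
\end{proposition}

\begin{proof}
By a theorem of Kapovich--Rafi \cite[\S2]{KR}, both assertions hold provided that geodesics of $\hX$ joining neighbours of $\CX$ have bounded diameter in $\CX$. This follows from Lemma~\ref{lem:straighten}(ii) and Proposition~\ref{prop:hyp}, since the chambers adjacent to a wall form a clique of $\CX$.
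\end{proof}

The proposition applies to all subsegments of a geodesic of $\hX$, so such a geodesic backtracks in $\CX$ by a bounded amount only. The next lemma shows that shortcuts in $\CX$ can be detected inside a single apartment.

\begin{lemma}\label{lem:shortcut}
For every $k\geq1$ there is $\ell_0$ with the following property. Let $\gamma$ be a straight geodesic in $A$ of length $\ell\geq\ell_0$, whose endpoints are at distance at most $k$ in $\CX$. Then some wall of $A$ follows $\gamma$ on an interval of length at least $\ell/2k$.
\end{lemma}

\begin{proof}
Join the endpoints by a path with at most $k$ edges in $\CX$, and replace each edge by a geodesic of $\hX$. Then $\gamma$ lies within $kh$ of the union of these geodesics. So one of them, say $[u,v]$, comes within $kh$ of two vertices $\gamma(i)$ and $\gamma(j)$ with $j-i\geq\ell/k-1$. For large $\ell$ the chambers $u,v$ are not neighbours in $\hX$. Hence they are adjacent to a wall $H'$ of some apartment $A'$.

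Choose $x',y'$ on a minimal gallery from $u$ to $v$, within $\hd$-distance $(k+1)h$ of $\gamma(i),\gamma(j)$. Apply Proposition~\ref{prop:pin} at both ends of $\gamma|_{[i,j]}$. We obtain chambers $e_1,e_2\in A$, whose $\hd$-distances from $\gamma(i),\gamma(j)$ are bounded in terms of $k$, each sharing a spherical residue with a chamber of $I(x',y')\subseteq I(u,v)$. By Lemma~\ref{lem:straighten}(ii), $e_1,e_2$ are at bounded gallery distance from chambers $f_1,f_2\in A'$ adjacent to $H'$.

It follows that $\delta(f_1,f_2)=w_1\delta(e_1,e_2)w_2$ with $w_1,w_2$ of bounded length. So there are $\bar f_1,\bar f_2\in A$, at bounded distance from $e_1,e_2$, with $\delta(\bar f_1,\bar f_2)=\delta(f_1,f_2)$. Whether two chambers of an apartment are adjacent to a common wall depends only on their Weyl distance. Thus $\bar f_1$ and $\bar f_2$ are adjacent to a wall of $A$, and \eqref{eq:follow} finishes the proof.
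\end{proof}

\begin{proof}[Proof of the Main Theorem, part (ii)]
Fix $\eps$ and let $\Lambda$ be large in terms of $\eps$. Let $\dC(x,y)$ be large in terms of $\Lambda$, and let $\gamma$ be a straight geodesic from $x$ to $y$ in an apartment $A$. Choose $a<a'<m<b'<b$ so that consecutive terms of
\[
x,\quad\gamma(a),\quad\gamma(a'),\quad\gamma(m),\quad\gamma(b'),\quad\gamma(b),\quad y
\]
are at distance at least $\Lambda$ in $\CX$. Let $\mathcal P$ be the set of $g\in G$ moving both $x$ and $y$ by at most $\eps$ in $\CX$. By Proposition~\ref{prop:contact}, elements of $\mathcal P$ move every vertex of $\gamma$ a $\dC$-distance bounded in terms of $\eps$.

\emph{Step 1: if $g\in\mathcal P$ and $n\in[a',b']$, then $g\gamma(n)\in I(x,y)$.}

Put $x'=g^{-1}x$ and $y'=g^{-1}y$. The geodesics $[x,x']$ and $[y,y']$ of $\hX$ have $\dC$-diameter bounded in terms of $\eps$, so they are far from $\gamma(a)$ and $\gamma(b)$. By thinness of quadrilaterals, $\gamma(a)$ and $\gamma(b)$ are within $\hd$-distance $3h$ of chambers $x''$ and $y''$ on a minimal gallery from $x'$ to $y'$.

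Let $c=\gamma(n)$ and $\rho=\rho_{A,c}$. Suppose that a wall $H$ separates $c$ from both $\rho x''$ and $\rho y''$. It fails to separate $c$ from one of $\gamma(a),\gamma(b)$, say from $\gamma(a)$. Then $H$ is adjacent to a chamber of $I(\gamma(a),\rho x'')$ and to a chamber of $I(c,\rho y'')$. So $\gamma(a)$ is at bounded $\dC$-distance from $\gamma([n,b])$, contrary to the choice of $\Lambda$. Therefore
\[
d(x'',y'')\geq d(\rho x'',\rho y'')=d(\rho x'',c)+d(c,\rho y'')=d(x'',c)+d(c,y'').
\]
Thus $c\in I(x'',y'')\subseteq I(x',y')$, as required.

\emph{Step 2: reduction to counting shifts.} Let $w_g\in W$ agree with $g$ at $\gamma(a')$. A chamber of $A$ is determined by its Weyl distance from a given chamber of $A$. So by Step 1, $w_g$ agrees with $g$ on $\gamma([a',b'])$. The fibres of $g\mapsto w_g$ lie in cosets of a chamber stabiliser, so it suffices to bound the number of elements $w_g$.

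The geodesic $w_g\gamma([a',b'])$ lies within $h$ of $\gamma$ in $\hA$. It runs in the same direction as $\gamma$, because its $\dC$-displacement is small compared with $\Lambda$. Hence there are a constant $h'$ and an integer $s(g)$ such that
\begin{equation}\label{eq:shift}
\hd\big(w_g\gamma(n),\gamma(n+s(g))\big)\leq h'\qquad\text{for all }n\in[a',b'].
\end{equation}
By Theorem~\ref{thm:thin}, each value of $s(g)$ occurs for a bounded number of elements $w_g$. It remains to bound the number of values of $s$ in terms of $\eps$.

\emph{Step 3: counting shifts.} There is $k$, depending only on $\eps$, such that $\dC(\gamma(m),\gamma(m+s(g)))\leq k$ for all $g\in\mathcal P$. Let $g_0\in\mathcal P$ maximise $|s|$ and put $s_0=|s(g_0)|$. We may assume that $s_0$ is large in terms of $k$. By Lemma~\ref{lem:shortcut}, a wall $H$ follows $\gamma$ on an interval of length at least $s_0/2k$ lying between $m$ and $m+s(g_0)$. Let $j$ be the upper end of this interval.

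By \eqref{eq:shift} and \eqref{eq:follow}, each wall $w_gH$ follows $\gamma$ on a subinterval of $[m-2s_0,m+2s_0]$ of length at least $s_0/3k$. There is a set of at most $20k$ integers meeting every such subinterval. Hence there are at most $20kL$ different walls $w_gH$.

For any of these walls $H'$, let $i(H')$ be the least $n$ with $d(\gamma(n),H')\leq\lambda$. The chambers adjacent to a wall form a clique of $\CX$, so $\dC(\gamma(i(H')),\gamma(m))$ is bounded in terms of $\eps$. By the choice of $\Lambda$, both $i(H)$ and $i(w_gH)-s(g)$ therefore lie in $[a',b']$. By \eqref{eq:shift}, the wall $w_gH$ passes within $\lambda+h'$ of $\gamma(i(H)+s(g))$ and of $\gamma(j+s(g))$. Likewise $H$ passes within $\lambda+h'$ of $\gamma(i(w_gH)-s(g))$ and of $\gamma(j)$. Applying \eqref{eq:follow} twice gives
\[
|\,i(w_gH)-i(H)-s(g)\,|\leq2\lambda+h'.
\]
So the wall $w_gH$ determines $s(g)$ up to a bounded error. This completes the proof.
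\end{proof}

\section{Applications}\label{sec:app}

We use two results of Osin \cite[Theorems~1.1 and~1.4]{Os}. First, a group acting acylindrically on a hyperbolic space has bounded orbits, or is virtually cyclic, or acts non-elementarily. Second, an element of infinite order is loxodromic for some such action if and only if it lies in a virtually cyclic hyperbolically embedded subgroup. In a group acting properly and cocompactly on a proper CAT(0) space, the latter elements are exactly the rank~$1$ isometries \cite[Proposition~3.3]{CH}.

\subsection{Uniform lattices}

\begin{proof}[Proof of Corollary~\ref{cor:largest}]
Stabilisers of spherical residues are finite and fall into finitely many conjugacy classes. So $G$ acts acylindrically on $\hX$ by the Main Theorem, and the action is cobounded.

Let $G$ act acylindrically on a hyperbolic space $Z$, and let $R$ be a wide residue. Each chamber lies in exactly one residue of each type, so $G_R$ acts properly and cocompactly on $R$. Every geodesic line in the CAT(0) realisation of $R$ lies in an apartment \cite{CHag}. That apartment is a product of two unbounded Davis complexes, or has a Euclidean factor of dimension at least $2$. In either case the line bounds a flat half-plane. Hence $G_R$ contains no rank~$1$ isometry of $R$, and it is not virtually cyclic. So $G_R$ has bounded orbits in $Z$.

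Choose representatives $c_i$ of the finitely many $G$-orbits of chambers, and a point $o\in Z$. For each chamber $c$ choose $g$ with $c=gc_i$, and put $f(c)=go$. Since chamber stabilisers are finite, $f$ is coarsely equivariant. There are finitely many orbits of panels and of wide residues, and each of these has bounded image under $f$. Hence $f\colon\hX\to Z$ is coarsely Lipschitz, and the action on $\hX$ is largest.

In particular, an element is loxodromic on $\hX$ if and only if it is loxodromic for some acylindrical action. By the results recalled above, this means that it is a rank~$1$ isometry.
\end{proof}

\subsection{Orthogonal forms of Kac--Moody groups}

\begin{lemma}\label{lem:unbounded}
If $(W,S)$ is irreducible, non-spherical and not affine of rank at least $3$, then $\CX$ is unbounded.
\end{lemma}

\begin{proof}
If $W$ is infinite dihedral, then $\CX$ is the chamber graph of $X$. Otherwise, by \cite[Proposition~5.1]{CH}, $W$ contains a rank~$1$ element $w$ whose axis is not at bounded distance from any wall. By Corollary~\ref{cor:largest}, $w$ is loxodromic on $\hA$.

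Fix $c\in A$ and suppose that the distances $\dC(c,w^nc)$ stay finite and uniformly so as $n$ varies. Apply Lemma~\ref{lem:shortcut} to straight geodesics from $c$ to $w^nc$. By the Morse lemma, there is $r$ such that arbitrarily long segments of the orbit $(w^nc)$ have a wall passing within $r$ of all their terms. Translate these segments by powers of $w$ so as to centre them at $c$. By \eqref{eq:few} and the pigeonhole principle, some wall passes within $r$ of every $w^nc$.

The set of such walls is $\langle w\rangle$-invariant, and it is finite by \eqref{eq:few}. So a power of $w$ stabilises a wall. The axis of $w$ then stays at bounded distance from that wall, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
The group $K$ contains a copy of $\mathrm{SO}_2(\R)$ acting transitively on each panel of the standard chamber. Hence $K$ is chamber-transitive. The standard chamber has finite stabiliser \cite[Proposition~6.1]{CH}, so the action on $\CX$ is acylindrical by the Main Theorem. The graph is unbounded by Lemma~\ref{lem:unbounded}, and $K$ is not virtually cyclic. Osin's trichotomy gives the remaining assertions.
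\end{proof}

\begin{remark}
The walls must be coned off here. If $W$ is a compact hyperbolic triangle group, there are no wide residues and $\hX$ is the chamber graph. Each standard copy of $\mathrm{SO}_2(\R)$ stabilises all the panels along a wall of the standard apartment. So the action of $K$ on $\hX$ is not acylindrical.
\end{remark}

\subsection{Graph products}

A graph product of non-trivial groups over a finite graph acts freely on the chambers of a right-angled building $X$ \cite[Theorem~5.1]{Dav}. By the Main Theorem it acts acylindrically on $\CX$, whatever the vertex groups are. This is a version of a theorem of Valiunas \cite{Val}, proved there by means of quasi-median graphs.

\end{document}
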